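# Minimax rates for deconvolution with repeated measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A density is to be estimated from measurements that are replicated a few times and contaminated by symmetric errors of unknown distribution. The Fourier transform of the error density has exact order $|t|^{-\alpha}$, and that of the target is $O(|t|^{-\beta})$. Delaigle, Hall and Meister showed that the pointwise rate for known errors is retained if $\beta>\alpha+\frac12$. They announced that it is lost if $\beta<\alpha$, and left the intermediate range open. We find the minimax exponent for all $\alpha>\frac12$ and $\beta>1$ when measurements are duplicated, and for any bounded number of replicates when $\alpha\ge1$. In these cases the known-error rate is attainable if and only if $\beta\ge\alpha+\frac12$. Below this threshold there are two further regimes, and in the lower one a multiscale estimator improves by a power of the sample size on the rate available for plug-in methods. Under a standard derivative condition on the error characteristic function, the threshold falls to $\beta\ge\alpha$.

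**1. Introduction.** Replication makes deconvolution possible without knowledge of the error distribution, because the difference of two replicates contains only error. It is natural to ask how much accuracy is lost by learning the error distribution in this way.

Delaigle, Hall and Meister (2008), henceforth DHM, studied this question for pointwise density estimation from $n$ subjects. With $\alpha$ and $\beta$ as above, the optimal mean squared error for known errors has order $n^{-2(\beta-1)/D_0}$, where $D_0=2\alpha+2\beta-1$. DHM proved that a plug-in estimator achieves this order if $\beta>\alpha+\frac12$. For $\beta<\alpha$ they stated, without proof, a lower bound in which $D_0$ is replaced by $4\alpha-1$. They left the range $\alpha\le\beta\le\alpha+\frac12$ unresolved.

We show that, over the same classes of densities, the minimax risk is $n^{-2(\beta-1)/D+o(1)}$, where

$$
D=\begin{cases}2\alpha+2\beta-1,&\beta\ge\alpha+\frac12,\\[2pt] 4\alpha,&\alpha\le\beta<\alpha+\frac12,\\[2pt] 4\alpha-\dfrac{2(\alpha-\beta)}{2\alpha-1},&1<\beta<\alpha.\end{cases}\tag{1.1}
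$$

The upper bound holds for all $\alpha>\frac12$. In the last two regimes, the lower bound requires either duplicate measurements or $\alpha\ge1$. Thus the open range is settled, the threshold $\alpha+\frac12$ is sharp, and for $\beta<\alpha$ both the known upper bound and the announced lower bound are improved.

Section 2 defines the estimators. Section 3 states the results, including the exact rate for errors whose characteristic function has a regularly decaying derivative. Section 4 contains the proofs.

Related work on symmetric errors includes that of Comte, Samson and Stirnemann (2014) and Kappus and Mabon (2014), who gave upper bounds for the integrated risk of plug-in estimators. Like the theory of DHM, these bounds exploit frequencies only up to order $n^{1/(4\alpha)}$, beyond which the squared error characteristic function is smaller than its sampling error. Estimation from a separate sample of errors was treated by Neumann (1997) and Johannes (2009).

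A second line of research uses the identity of Kotlarski (1967) and dispenses with symmetry. See Li and Vuong (1998), Comte and Kappus (2015), Kurisu and Otsu (2022) and Chen and Zhang (2025). Comte and Kappus observed that this approach can give better bounds than the plug-in method when the error is much smoother than the target. These results require, among other things, that the characteristic function of the target have no zeros, so they do not apply to the class of DHM. Capitao-Miniconi, Gassiat and Lehéricy (2024) removed such conditions for light-tailed targets, and obtained logarithmic rates over a much larger class of errors. We know of no earlier determination of the minimax exponent for $\beta\le\alpha+\frac12$.

**2. Models and methodology.**

2.1. *Model and notation.* The data are

$$
W_{jk}=X_j+U_{jk},\qquad 1\le k\le N_j,\quad 1\le j\le n,
$$

where the $X_j$ have density $f_X$, the $U_{jk}$ have density $f_U$, and all these variables are independent. We assume $2\le N_j\le p$ for a fixed $p$, and put $M=\sum_jN_j$. Write $\varphi$ and $\psi$ for the characteristic functions of $f_X$ and $f_U$, and let $\zeta=\varphi\psi$ and $\langle t\rangle=1+|t|$.

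Fix $\alpha>\frac12$, $\beta>1$ and $B>1$. Let $\mathcal F$ be the class of densities $f_X$ for which $|\varphi(t)|\le B\langle t\rangle^{-\beta}$. Let $\mathcal U$ be the class of symmetric densities $f_U$ for which

$$
B^{-1}\langle t\rangle^{-\alpha}\le\psi(t)\le B\langle t\rangle^{-\alpha}.\tag{2.1}
$$

These are the classes used by DHM. Our estimators may depend on $\alpha$, $\beta$ and $B$.

The pair $(W_{j1},W_{j2})$ has characteristic function $\Phi(s,t)=\varphi(s+t)\psi(s)\psi(t)$. Divide the subjects into two groups $\mathcal J_1$ and $\mathcal J_2$ whose sizes differ by at most one. Let $\hat\Phi_r$ be the empirical version of $\Phi$ computed from $\mathcal J_r$. To *truncate* a number to an interval means to replace it by the nearest point of that interval.

2.2. *Plug-in estimators.* Let $\hat\psi_r(t)$ be $|\mathrm{Re}\,\hat\Phi_r(t,-t)|^{1/2}$, truncated to the interval in (2.1). Let $K^{\rm Ft}$ be a bounded, real, even function vanishing outside $[-1,1]$, and let $1/T$ be a bandwidth. Put

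$$
\hat f_X(x)=\frac1{2\pi M}\sum_{r=1}^2\sum_{j\in\mathcal J_r}\sum_{k=1}^{N_j}\int e^{it(W_{jk}-x)}\frac{K^{\rm Ft}(t/T)}{\hat\psi_{3-r}(t)}\,dt.\tag{2.2}
$$

This is the estimator of DHM, with sample splitting and with truncation in place of a ridge. Let $\tilde f_X$ be its known-error version, in which $\psi$ replaces $\hat\psi_{3-r}$.

We also use a smoothed variant. Put $\ell(t)=(\langle t\rangle^{4\alpha+2}/n)^{1/3}$. Whenever $\ell(t)>1$, replace $\hat\Phi_r(t,-t)$ in the definition of $\hat\psi_r(t)$ by the average of $\hat\Phi_r(s,-s)$ over $|t|\le s\le|t|+\ell(t)$. Denote the resulting version of (2.2) by $\hat f_X^{\,\rm s}$.

2.3. *A multiscale estimator.* Suppose $\beta<\alpha$. On each block of frequencies we estimate the shape of $\psi$ from $\Phi(s,u-s)=\varphi(u)\psi(s)\psi(u-s)$, and only its level from $\Phi(s,-s)=\psi(s)^2$. The first step is a dyadic analogue of Kotlarski's integration of a logarithmic derivative, arranged so that $\varphi$ may vanish.

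Let $L$ be the largest power of 2 not exceeding $T^{2(\alpha-\beta)/(2\alpha-1)}$. Put $\hat\zeta(t)=\hat\Phi_1(t,0)$, $\hat\psi=\hat\psi_1$ and $\omega=\overline{\hat\zeta}/|\hat\zeta|$, with $\omega=1$ where $\hat\zeta=0$. On $[0,L)$ take $\hat\varphi=\hat\zeta/\hat\psi$.

Now consider a block $I=[S,S+L)$, where $S\le T$ is a positive multiple of $L$. On $I$, the values of $\psi$ lie in $\mathcal R=[B^{-1}(3S)^{-\alpha},BS^{-\alpha}]$. Put $\Lambda=\log(3^\alpha B^2)$. Let $\mathrm{lg}(A_1,A_2)$ be $\log|A_1/A_2|$ truncated to $[-\Lambda,\Lambda]$, or zero if $A_1A_2=0$.

The *cells* of $I$ are its dyadic subintervals of lengths $L,L/2,\dots,1$, together with its individual points. The children of an interval cell are its two halves or, if it has length 1, its points. For an interval cell $J$, and for $J'$ equal to $J$ or to a child of $J$, define

$$
A(J,J')=\mathop{\rm ave}_{s\in J'}\int_J\omega(u)\frac{\hat\Phi_2(s,u-s)}{\hat\psi(u-s)}\,du.
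$$

For a child $J'$ of $J$, put $\hat\Delta(J')=\mathrm{lg}\{A(J,J'),A(J,J)\}$. Let $\hat\rho(s)$ be the sum of $\hat\Delta(J')$ over all cells $J'\ne I$ containing $s$, truncated to $[-\Lambda,\Lambda]$. Define $\hat\sigma>0$ by letting $\hat\sigma^2$ be

$$
\mathrm{Re}\int_I|\hat\zeta(s)|\,\hat\Phi_2(s,-s)\,ds\Big/\int_I|\hat\zeta(s)|\,e^{2\hat\rho(s)}\,ds,
$$

truncated so that $\hat\sigma\in\mathcal R$. On $I$ take $\hat\varphi=\hat\zeta e^{-\hat\rho}/\hat\sigma$. The estimator of $f_X$ is

$$
\bar f_X(x)=\frac1\pi\,\mathrm{Re}\int_0^Te^{-itx}\hat\varphi(t)\,dt.
$$

**3. Theoretical properties.**

3.1. *Upper bounds.* For a class $\mathcal V$ of error densities, define

$$
R_n(\mathcal V)=\inf_{\breve f}\ \sup_{f_X\in\mathcal F,\ f_U\in\mathcal V}E\{\breve f(x)-f_X(x)\}^2,
$$

where the infimum is over all estimators. By translation invariance, $R_n(\mathcal V)$ does not depend on $x$.

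**Theorem 3.1.** *Let $\alpha>\frac12$ and $\beta>1$, let $D$ be as in (1.1), and take $T=n^{1/D}$. If $\beta\ge\alpha$, let $\breve f=\hat f_X$, with $K^{\rm Ft}$ the indicator of $[-1,1]$. If $\beta<\alpha$, let $\breve f=\bar f_X$. Then*

$$
\sup_{f_X\in\mathcal F,\ f_U\in\mathcal U}\ \sup_xE\{\breve f(x)-f_X(x)\}^2\le Cn^{-2(\beta-1)/D},
$$

*where $C$ does not depend on $n$.*

For $\beta\ge\alpha$ this follows by a routine plug-in argument. The substance of the theorem is the case $\beta<\alpha$, where $D<4\alpha$ and the estimator uses frequencies of larger order than $n^{1/(4\alpha)}$.

3.2. *Lower bounds.*

**Theorem 3.2.** *Let $\alpha>\frac12$ and $\beta>1$, and let $B$ be sufficiently large, depending on $\alpha$, $\beta$ and $p$.*

(i) *For some $c>0$ and all large $n$, $R_n(\mathcal U)\ge cn^{-2(\beta-1)/D_0}$.*

(ii) *Suppose $\beta<\alpha+\frac12$, and either $\alpha\ge1$ or $p=2$. Then for each $\delta>0$ and all large $n$,*

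$$
R_n(\mathcal U)\ge n^{-2(\beta-1)/D-\delta}.
$$

Part (i) is the known-error bound of Fan (1991) and DHM, for which we include a short proof. Part (ii) is our main result. Since $D>D_0$ whenever $\beta<\alpha+\frac12$, the two theorems have the following consequence.

**Corollary.** *If $\alpha\ge1$ or $p=2$, and $B$ is sufficiently large, then $R_n(\mathcal U)=n^{-2(\beta-1)/D+o(1)}$. Moreover, $R_n(\mathcal U)$ is of the known-error order if and only if $\beta\ge\alpha+\frac12$.*

For example, if $\alpha=\beta=2$, the minimax risk is $n^{-1/4+o(1)}$, against $n^{-2/7}$ for known errors. If $\alpha=4$ and $\beta=2$, it is $n^{-7/54+o(1)}$. This lies strictly between the plug-in bound $n^{-1/8}$ and the lower bound $n^{-2/15}$ announced by DHM.

3.3. *Errors with a regular characteristic function.* Condition (2.1) allows $\psi$ to oscillate. Let $\mathcal U'$ be the subclass of $\mathcal U$ in which $\psi$ is differentiable and $|\psi'(t)|\le B\langle t\rangle^{-\alpha-1}$. Conditions of this kind go back to Fan (1991), and are satisfied by Laplace and symmetrized gamma errors.

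**Theorem 3.3.** *Let $\alpha>\frac12$, $\beta>1$ and $p\ge2$, and let $B$ be sufficiently large. Put $D'=\max(D_0,4\alpha-1)$.*

(i) *We have $R_n(\mathcal U')\asymp n^{-2(\beta-1)/D'}$. The rate is attained by $\hat f_X^{\,\rm s}$, with $T=n^{1/D'}$ and $K^{\rm Ft}$ the indicator of $[-1,1]$.*

(ii) *If $\beta>\alpha$ and $T\asymp n^{1/D_0}$, then for every $K^{\rm Ft}$ as in Section 2.2,*

$$
\sup_{f_X\in\mathcal F,\ f_U\in\mathcal U'}\ \sup_xE\{\hat f_X^{\,\rm s}(x)-\tilde f_X(x)\}^2=o\big(n^{-2(\beta-1)/D_0}\big).
$$

Part (ii) extends the first-order equivalence of DHM from $\beta>\alpha+\frac12$ to $\beta>\alpha$. Part (i) shows that their announced lower bound is the exact rate for $\mathcal U'$, although it is not the rate for $\mathcal U$.

3.4. *Discussion.* The following heuristic, which is not used in the proofs, explains (1.1). Near frequency $T$, the information about the level of $\log\psi$ on a block of length $L$ is $nLT^{-4\alpha}$. If $\varphi$ vanishes between blocks, the information about the difference between adjacent levels is $nT^{-2\alpha-2\beta}L^{2-2\alpha}$. For $\beta<\alpha$ these quantities balance at the $L$ of Section 2.3, and they equal 1 when $n=T^D$. For $\beta\ge\alpha$ the least favorable length is $L=1$.

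Weak information about each block does not itself give a lower bound, since $f_X(x)$ is a sum over many blocks. Matching moments block by block, in the manner of Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011), meets an obstacle: the likelihood couples different blocks, and involves the very reciprocals of $\psi$ whose means we wish to separate.

We therefore use a symmetry. Reversing the signs of both $\varphi$ and $\psi$ on a frequency interval hardly changes the distribution of the data. Negative values of $\psi$ are forbidden, but random signs can be imitated by positive variables, up to any fixed number of moments. We make this imitation at every node of a tree. The sign process is a variant of broadcasting on trees [Evans, Kenyon, Peres and Schulman (2000)].

Two questions about $R_n(\mathcal U)$ remain. We do not identify subpolynomial factors when $\beta<\alpha+\frac12$. Also, Theorem 3.2(ii) excludes the case where $\frac12<\alpha<1$ and there are three or more replicates. There the observable products $\psi(s)\psi(t)\psi(s+t)$ break the sign symmetry appreciably, and we make no claim of optimality. We do not treat adaptation, regression or numerical performance.

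**4. Technical arguments.** Below, $C$ and $c$ are positive constants that do not depend on $n$ or on the densities, and $\|Y\|=(E|Y|^2)^{1/2}$.

4.1. *Upper bounds for plug-in estimators.* The densities of $W_{jk}$, $W_{j1}-W_{j2}$ and $(W_{j1},W_{j2})$ are bounded by $\sup f_X$, $\int f_U^2$ and the product of these, respectively. These bounds are uniform, since $\beta>1$ and $\alpha>\frac12$. If $V$ is any of the three variables, Plancherel's theorem gives

$$
E\Big|\int e^{it\cdot V}w(t)\,dt\Big|^2\le C\int|w|^2.\tag{4.1}
$$

Put $e(t)=\max_r\|\psi(t)/\hat\psi_r(t)-1\|$. By truncation, and because an empirical characteristic function has variance $O(n^{-1})$,

$$
e(t)\le C\min\big(1,n^{-1/2}\langle t\rangle^{2\alpha}\big).\tag{4.2}
$$

Split $\hat f_X-\tilde f_X$ into its two sums over $\mathcal J_r$, and in each sum condition on the other group. Bounding the conditional mean by Minkowski's inequality, and the conditional variance by (4.1), we obtain

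$$
\|\hat f_X(x)-\tilde f_X(x)\|\le C\int_{-T}^T\langle t\rangle^{-\beta}e(t)\,dt+C\Big\{\frac1n\int_{-T}^T\langle t\rangle^{2\alpha}e(t)^2\,dt\Big\}^{1/2}.\tag{4.3}
$$

For the indicator kernel, (4.1) also gives

$$
\|\tilde f_X(x)-f_X(x)\|\le C(T^{1-\beta}+n^{-1/2}T^{\alpha+1/2}).
$$

If $n\ge T^{D_0}$, this bound and the second term in (4.3) are $O(T^{1-\beta})$. By (4.2), the first term in (4.3) is $O(n^{-1/2}T^{\alpha+1/2})$ if $\beta\ge\alpha+\frac12$, and $O(n^{-1/2}T^{2\alpha-\beta+1})$ otherwise. This proves Theorem 3.1 for $\beta\ge\alpha$.

Next let $f_U\in\mathcal U'$, and define $e(t)$ using the smoothed estimator. Then (4.3) holds for $\hat f_X^{\,\rm s}$. When $\ell=\ell(t)>1$, the average estimates $\psi(t)^2$ with bias $O(\ell\langle t\rangle^{-2\alpha-1})$ and, by (4.1), with variance $O\{(n\ell)^{-1}\}$. Since

$$
n^{-1/2}\langle t\rangle^{2\alpha}=\ell^{1/2}\cdot\ell/\langle t\rangle,
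$$

it follows that (4.2) still holds and that, for every $t$,

$$
e(t)\le C\ell/\langle t\rangle=C(\langle t\rangle^{4\alpha-1}/n)^{1/3}.
$$

If $\beta\le\alpha+\frac12$, then $(4\alpha-1)/3>\beta-1$, so the first term in (4.3) is at most $CT^{1-\beta}(T^{4\alpha-1}/n)^{1/3}$. If $\beta>\alpha+\frac12$, that term is $o(n^{-1/2}T^{\alpha+1/2})$ by (4.2). This proves the upper bound in Theorem 3.3(i).

Under the conditions of Theorem 3.3(ii), $T^{4\alpha-1}/n\to0$. Hence $\sup_{|t|\le T}e(t)\to0$, and both terms in (4.3) are $o(T^{1-\beta})$. This proves part (ii).

4.2. *Proof of Theorem 3.1 for $\beta<\alpha$.* Here $\alpha>1$, and $n\asymp T^{4\alpha}/L\asymp T^{2\alpha+2\beta}L^{2\alpha-2}$. We claim that

$$
n^{-1/2}\big(T^\alpha L^{\alpha-1}+T^{2\alpha-\beta}L^{-1/2}+L^{2\alpha-\beta}\big)\le CT^{-\beta}.\tag{4.4}
$$

For the first two terms this is immediate. The third is at most the second. Indeed, $L\le T^{(2\alpha-2)/(2\alpha-1)}$, and $(2\alpha-2)(y+\frac12)\le(2\alpha-1)y$ for $y=2\alpha-\beta$.

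Since $\int_T^\infty|\varphi|\le CT^{1-\beta}$, it suffices to prove that

$$
\Big\|\int_I|\hat\varphi-\varphi|\Big\|\le CLT^{-\beta}\tag{4.5}
$$

for $I=[0,L)$ and for each of the other blocks, of which there are at most $T/L$. On $[0,L)$, (4.2) gives $\|\hat\varphi(t)-\varphi(t)\|\le Cn^{-1/2}L^{2\alpha-\beta}$, so (4.5) follows from (4.4).

Now let $I=[S,S+L)$ with $L\le S\le T$. For a cell $J$, let $\bar\psi_J$ be the average of $\psi$ over $J$, and let $\mu_J=\int_J|\varphi|$. Put $\sigma=\bar\psi_I$ and $\rho=\log(\psi/\sigma)$. For a child $J'$ of $J$, put $\Delta(J')=\log(\bar\psi_{J'}/\bar\psi_J)$. Then $\rho(s)$ is the sum of $\Delta(J')$ over the cells $J'\ne I$ containing $s$.

*Step 1: The shape.* If $J$ has length $\ell$, then

$$
\|A(J,J')-\mu_J\bar\psi_{J'}\|\le Cn^{-1/2}\big(\ell^\alpha+S^{-\alpha-\beta}\ell^{2\alpha+1}\big).\tag{4.6}
$$

To see this, condition on the first group, and note that $|u-s|\le\ell$ in the definition of $A$. The conditional variance is at most $Cn^{-1}\ell^{2\alpha}$. This follows from (4.1) if $J'$ is an interval, and from boundedness of the summands if $J'$ is a point. The conditional mean is

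$$
\mathop{\rm ave}_{s\in J'}\psi(s)\int_J\omega(u)\varphi(u)\frac{\psi(u-s)}{\hat\psi(u-s)}\,du.
$$

By (4.2), replacing the ratio by 1 causes an error of norm at most $Cn^{-1/2}S^{-\alpha-\beta}\ell^{2\alpha+1}$. Since $\big|\omega\zeta-|\zeta|\big|\le2|\hat\zeta-\zeta|$, then replacing $\omega\varphi$ by $|\varphi|$ causes an error of norm at most $Cn^{-1/2}\ell$. This proves (4.6).

For $\mu\ge0$, $y_1,y_2\in\mathcal R$ and complex $A_1,A_2$,

$$
\mu\,|\mathrm{lg}(A_1,A_2)-\log(y_1/y_2)|\le CS^\alpha\big(|A_1-\mu y_1|+|A_2-\mu y_2|\big).\tag{4.7}
$$

If the sum in parentheses is less than $\frac12\mu\min\mathcal R$, this follows from the mean value theorem. Otherwise it holds because the left side is at most $2\Lambda\mu$.

Put $Y_1=\int_I|\varphi|\,|\hat\rho-\rho|$. Let $J_s$ be the child of $J$ containing $s$. Summing over interval cells, we have

$$
Y_1\le\sum_J\int_J|\varphi(s)|\,|\hat\Delta(J_s)-\Delta(J_s)|\,ds.
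$$

The $J$th term has norm at most $\mu_J\sup_{s\in J}\|\hat\Delta(J_s)-\Delta(J_s)\|$, to which (4.6) and (4.7) apply. There are $L/\ell$ cells of length $\ell$. Since $\alpha>1$ and $L\le S\le T$, (4.4) yields

$$
\|Y_1\|\le Cn^{-1/2}L\sum_{\ell=1,2,4,\dots,L}\big(S^\alpha\ell^{\alpha-1}+S^{-\beta}\ell^{2\alpha}\big)\le CLT^{-\beta}.
$$

*Step 2: The level.* Put

$$
Y_2=S^\alpha\int_I|\hat\zeta-\zeta|,\qquad Y_3=S^{3\alpha}\Big|\int_I|\hat\zeta(s)|\{\hat\Phi_2(s,-s)-\psi(s)^2\}\,ds\Big|.
$$

By (4.4), $\|Y_2\|\le CLT^{-\beta}$ and $n^{-1/2}\le CS^{-\alpha-\beta}$. The latter gives $E|\hat\zeta(s)|^2\le CS^{-2\alpha-2\beta}$ on $I$. Hence, by (4.1) and (4.4),

$$
\|Y_3\|\le Cn^{-1/2}L^{1/2}S^{2\alpha-\beta}\le CLT^{-\beta}.
$$

Let $Z=S^\alpha\int_I|\hat\zeta|$. Because $\psi^2=\sigma^2e^{2\rho}$, and $\rho$ and $\hat\rho$ are bounded, the definition of $\hat\sigma$ gives

$$
Z\,|\hat\sigma^2/\sigma^2-1|\le C\Big(Y_3+S^\alpha\int_I|\hat\zeta|\,|\hat\rho-\rho|\Big)\le C(Y_1+Y_2+Y_3).
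$$

Also, $\mu_I\le C(Z+Y_2)$ and $\hat\sigma/\sigma$ is bounded. Thus $\mu_I|\hat\sigma/\sigma-1|\le C(Y_1+Y_2+Y_3)$. Finally,

$$
|\hat\varphi-\varphi|\le CS^\alpha|\hat\zeta-\zeta|+C|\varphi|\big(|\hat\rho-\rho|+|\hat\sigma/\sigma-1|\big).
$$

Integrating over $I$ proves (4.5). ∎

4.3. *A family of models.* For the lower bounds we may take $x=0$. We may also take every $N_j=p$, since extra replicates can be discarded. Throughout, $T\to\infty$.

Put $q=p+3$ and $R=2q$. Let $f_{X0}$ be the density proportional to

$$
\Big(\frac{\sin x}{x}\Big)^{2q}+\Big(\frac{\sin(x+1)}{x+1}\Big)^{2q}.
$$

Then $f_{X0}(x)\asymp\langle x\rangle^{-2q}$. Its characteristic function $\varphi_0$ has $2p$ continuous derivatives and vanishes outside $[-R,R]$.

Let $f_{U0}=\frac12(f_1+f_2)$. Here $f_1$ is the density of the difference of two independent Gamma$(\alpha/2,1)$ variables, and $f_2(u)=2\pi^{-1}(1+u^2)^{-2}$. The characteristic function of $f_{U0}$ is

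$$
\psi_0(t)=\tfrac12(1+t^2)^{-\alpha/2}+\tfrac12(1+|t|)e^{-|t|}.
$$

It is twice continuously differentiable, and is infinitely differentiable away from 0, with $i$th derivative $O(|t|^{-\alpha-i})$ at infinity.

Choose smooth nonnegative functions $a$ and $b$ as follows. The function $a$ is supported in $[-\frac18,\frac18]$, and $\int a=1$. The function $b$ is supported in $[-\frac34,\frac34]$, equals 1 on $[-\frac14,\frac14]$, and satisfies $\sum_{k\in\mathbb Z}b(t-k)=1$.

Let $L\ge1$ and let $m$ be a positive integer, with $mL\le T/4$. For $1\le k\le m$, put $c_k=T+kL$, $a_k(t)=a\{(|t|-c_k)/L\}$ and $b_k(t)=b\{(|t|-c_k)/L\}$. For $\theta$ in $\Theta=\{\theta\in\mathbb R^m:\frac12\le|\theta_k|\le1\text{ for all }k\}$, define

$$
\varphi_\theta=\varphi_0+T^{-\beta}\sum_k\frac{a_k}{\theta_k},\qquad \psi_\theta=\psi_0\Big\{1+\sum_k(\theta_k-1)b_k\Big\}.
$$

Let $f_{X\theta}$ and $f_{U\theta}$ be their inverse Fourier transforms. Both are real and integrate to 1. Integration by parts gives

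$$
|f_{X\theta}(x)-f_{X0}(x)|\le CmLT^{-\beta}\langle x\rangle^{-2q},\qquad |f_{U\theta}(u)-f_{U0}(u)|\le CmLT^{-\alpha}\langle u\rangle^{-4}.\tag{4.8}
$$

Therefore $f_{X\theta}\asymp f_{X0}$, and $f_{X\theta}\in\mathcal F$ for large $B$. If all $\theta_k>0$ and $f_{U\theta}\ge0$, then also $f_{U\theta}\in\mathcal U$. The required size of $B$ depends only on $\alpha$, $\beta$ and $p$. Moreover,

$$
f_{X\theta}(0)=f_{X0}(0)+\pi^{-1}LT^{-\beta}\sum_k\theta_k^{-1}.\tag{4.9}
$$

We assume that one of the following holds:

(A) $\alpha\ge1$ and $mLT^{-\alpha}\to0$;

(B) $\frac12<\alpha<1$, $p=2$ and $L=1$.

Put $g_\theta(w)=\int f_{X\theta}(x)\prod_{i=1}^pf_{U\theta}(w_i-x)\,dx$. This integrates to 1, and we claim that

$$
g_\theta(w)\ge c\prod_i\langle w_i\rangle^{-4}\qquad\text{for all }\theta\in\Theta.\tag{4.10}
$$

In case (A), (4.8) gives $f_{U\theta}(u)\ge c\langle u\rangle^{-4}$, and it suffices to integrate over $|x|\le1$.

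In case (B), write $f_{U\theta}=f_{U0}+H$ and expand the product. The term without $H$ satisfies (4.10). By Plancherel's theorem, $\langle\cdot\rangle^4H$ has $L_2$ norm $O(T^{1/2-\alpha})=o(1)$. Furthermore, $\langle\cdot\rangle^4f_1\in L_2$, $\langle\cdot\rangle^4f_2\in L_\infty$, and $\langle\cdot\rangle^8f_{X\theta}$ is bounded in both spaces. Using $\langle w_i\rangle\le\langle x\rangle\langle w_i-x\rangle$ and the Cauchy–Schwarz inequality, we see that the terms containing $H$ are $o(\langle w_1\rangle^{-4}\langle w_2\rangle^{-4})$, uniformly. This proves (4.10). In particular, $g_\theta$ is always a probability density, even if $f_{U\theta}$ is not.

A *move* from $\theta\in\Theta$ to $\theta'\in\Theta$ multiplies the coordinates with $k_1\le k\le k_2$ by a common factor $z$, where either $k_1=k_2$ or $z=-1$.

**Lemma 4.1.** *If $\theta'$ is obtained from $\theta$ by a move, and $\theta''\in\Theta$, then*

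$$
\int\frac{(g_{\theta'}-g_\theta)^2}{g_{\theta''}}\le C\gamma,\qquad \gamma=T^{-4\alpha}(L+\log T)+T^{-2\alpha-2\beta}\int_{L/8}^Ty^{1-2\alpha}\,dy.
$$

*Proof.* The Fourier transform of $g_\theta$ is $\Phi_\theta(t)=\varphi_\theta(u)\prod_i\psi_\theta(t_i)$, where $u=\sum_it_i$. By (4.10) and Plancherel's theorem, it suffices to bound the squared $L_2$ norms of the derivatives of $\Phi_{\theta'}-\Phi_\theta$ of order at most two in each variable. These derivatives vanish almost everywhere on the set where $\Phi_{\theta'}=\Phi_\theta$. Elsewhere they are bounded by

$$
C\big\{1(|u|\le R)+T^{-\beta}1(u\in\mathcal A)\big\}\prod_i\langle t_i\rangle^{-\alpha},\tag{4.11}
$$

where $\mathcal A$ is the union of the supports of the $a_k$. By symmetry we may suppose $|t_1|\ge\dots\ge|t_p|$. We use the fact that, for any subset of the variables, the measure $\prod_i\langle t_i\rangle^{-2\alpha}dt_i$ gives mass at most $C\langle y\rangle^{1-2\alpha}$ to $\{\sum_i|t_i|\ge y\}$.

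Define the zones

$$
Z_1=\{t:c_{k_1}-\tfrac L4\le|t|\le c_{k_2}+\tfrac L4\},\qquad Z_0=\{t:|t|\le c_{k_1}-\tfrac{3L}4\text{ or }|t|\ge c_{k_2}+\tfrac{3L}4\}.
$$

On $Z_1$ the move multiplies $\psi_\theta$ by $z$ and $\varphi_\theta$ by $1/z$. On $Z_0$, which contains $[-T,T]$, it changes neither. The rest of the line consists of four intervals of length $L/2$. Let $y(t)$ be the smaller of $T$ and the distance from $t$ to these intervals.

First suppose $u\in\mathcal A$. Then $|t_1|\ge T/p$ and $y(u)\ge L/8$. If $\sum_{i\ge2}|t_i|<y(u)$, then $t_1$ is in the same zone as $u$, and all other $t_i$ are in $Z_0$. In that case $\Phi_{\theta'}=\Phi_\theta$. Hence this region contributes at most

$$
CT^{-2\alpha-2\beta}\int_{\mathcal A}y(u)^{1-2\alpha}\,du\le C\gamma.
$$

Next suppose $|u|\le R$. Nothing changes unless $|t_1|\ge T$, and then $|t_2|\ge T/(2p)$. Use $(t_1,u,t_3,\dots,t_p)$ as coordinates. If $R+\sum_{i\ge3}|t_i|<y(t_1)$, then $t_1$ and $t_2$ are in the same zone, and all other $t_i$ are in $Z_0$. Then $\Phi_{\theta'}=\Phi_\theta$, unless $t_1\in Z_1$ and $z^2\ne1$. In that exceptional case $Z_1$ has measure $L$, so the contribution is at most $CLT^{-4\alpha}$.

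There remains the set where $R+\sum_{i\ge3}|t_i|\ge y(t_1)$. If $p=2$, this confines $t_1$ to a set of measure $O(L)$, and the contribution is again at most $CLT^{-4\alpha}$. If $p\ge3$, then $\alpha\ge1$, and the contribution is at most

$$
CT^{-2\alpha}\int_{|t_1|\ge T}|t_1|^{-2\alpha}\langle y(t_1)\rangle^{1-2\alpha}\,dt_1\le CT^{-4\alpha}(L+\log T).\qquad∎
$$

4.4. *Two-point bounds.* If two models have $\chi^2$ divergence $O(n^{-1})$ per subject, the minimax risk is at least a constant multiple of the squared difference between their values of $f_X(0)$; see Tsybakov (2009, Theorem 2.2).

First fix the error density $f_{U0}$, which belongs to $\mathcal U'$. Compare $\varphi_0$ with $\varphi_0+T^{-\beta}a(|t|/T-1)$. As in (4.8), the latter corresponds to a density in $\mathcal F$. For all $\alpha>\frac12$ and $p$, the unperturbed model satisfies (4.10). The argument leading to (4.11) therefore bounds the divergence by $CT^{1-2\alpha-2\beta}$. The values of $f_X(0)$ differ by $\pi^{-1}T^{1-\beta}$. Taking $T=n^{1/D_0}$ proves Theorem 3.2(i), and the lower bound in Theorem 3.3(i) for $\beta\ge\alpha$.

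If $\beta<\alpha$, take $m=1$ and $L=T/4$, and compare $\theta=1$ with $\theta=\frac12$. Condition (A) holds, both error densities are in $\mathcal U'$, and $\gamma\le CT^{1-4\alpha}$. Taking $T=n^{1/(4\alpha-1)}$ and using (4.9) completes the proof of Theorem 3.3.

4.5. *Priors indexed by a tree.* Assume the conditions of Theorem 3.2(ii). Put $\lambda=2(\alpha-\beta)_+/(2\alpha-1)$, so that $\lambda<1$ and $D=4\alpha-\lambda$. Fix $0<\epsilon<(1-\lambda)/3$. Constants may now depend on $\epsilon$. Set

$$
T=n^{1/(D-3\epsilon)},\qquad L=T^\lambda,\qquad \tau=T^{-\epsilon},\qquad \kappa=\lfloor\tau^{-1/(2p+2)}\rfloor,\qquad m=\kappa^d,
$$

where $d=\lfloor(2p+2)(1-\lambda-\epsilon)/\epsilon\rfloor$ does not depend on $n$. Then

$$
cT^{1-2\epsilon}\le mL\le T^{1-\epsilon},\tag{4.12}
$$

and (A) or (B) holds. The integral in $\gamma$ is at most $C(L^{2-2\alpha}+T^{2-2\alpha})\log T$. Since $\beta>1$, it follows that $\gamma\le CT^{-D}\log T$. Thus, for large $n$, every move satisfies

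$$
n\int(g_{\theta'}-g_\theta)^2/g_{\theta''}\le\tau^2.\tag{4.13}
$$

Put $r=\lceil4/\epsilon\rceil$ and $s=(p+1)r$. Starting from $\eta_0=\frac12$, define objects recursively as follows. Let $\nu_j$ be the uniform distribution on $[1-\eta_j,1]$. The functions $y^i$, for integers $|i|\le s$, are linearly independent in $L_2(\nu_j)$. Hence there is a linear combination $h_j$ of them such that

$$
\int y^ih_j\,d\nu_j=1(i\text{ odd})\int y^i\,d\nu_j,\qquad|i|\le s.
$$

Put $\eta_{j+1}=\min(\frac12,1/\sup|h_j|)$, the supremum being over $[1-\eta_j,1]$. Let $\nu_j^-$ be the reflection of $\nu_j$ about 0. Define the probability kernels

$$
\begin{aligned}
P_j(z,dy)&=\{1-(1-z)h_j(y)\}\,\nu_j(dy),&& z\in[1-\eta_{j+1},1],\\
P_j^*(z,dy)&=\tfrac{1+z}2\,\nu_j(dy)+\tfrac{1-z}2\,\nu_j^-(dy),&& z\in[-1,1].
\end{aligned}
$$

For $|i|\le s$, both kernels have $i$th moment

$$
\int y^i\,d\nu_j\quad(i\text{ even}),\qquad z\int y^i\,d\nu_j\quad(i\text{ odd}).\tag{4.14}
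$$

Take the complete $\kappa$-ary tree with leaves at level 0 and root at level $d$. Number the leaves $1,\dots,m$ so that the descendants of each node are consecutive. Give the root a state $z\in[1-\eta_d,1]$. Given the states at higher levels, draw those at level $j$ independently, each from $P_j$ evaluated at its parent's state. The leaf states form a vector $\theta\in[\frac12,1]^m$, whose distribution we call $\pi_z$. Define $\pi_z^*$ in the same way, using the kernels $P_j^*$.

**Lemma 4.2.** *The $L_1$ distance between $\int g_\theta^{\otimes n}\,d\pi_z$ and $\int g_\theta^{\otimes n}\,d\pi_{z'}$ tends to zero, for any $z,z'\in[1-\eta_d,1]$.*

*Proof.* Suppose that densities $g$ and $g'$ satisfy $n\int(g'-g)^2/g\le\varrho^2\le1$. Expand

$$
g'^{\otimes n}=g^{\otimes n}\sum_{\mathcal S\subset\{1,\dots,n\}}\ \prod_{j\in\mathcal S}\Big(\frac{g'}g-1\Big)(w_j).\tag{4.15}
$$

The products are orthogonal under $g^{\otimes n}$. Hence the terms with $|\mathcal S|\ge r$ have a sum whose $L_1$ norm is at most $(\sum_{k\ge r}\varrho^{2k}/k!)^{1/2}\le2\varrho^r$. We call the sum of the other terms the *main part*.

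Observe also that $g_\theta$ is a linear combination of monomials in $\theta$, with integrable functions as coefficients. Each monomial involves at most $p+1$ coordinates, with exponents between $-1$ and $p$.

We pass from $\pi_z$ to $\pi_z^*$ by replacing $P_j$ with $P_j^*$ at one node at a time. We treat all leaves first, then level 1, and so on. When a node $v$ is treated, its ancestors still use the original kernels, and its descendants use the starred ones. Condition on all states outside the subtree rooted at $v$; their distribution is unaffected by the replacement. Let $F(y)$ be the conditional density of the data when $v$ has state $y$.

We show that $F(y)$ is, uniformly in $y$, within $CT^{-2}$ in $L_1$ of a combination of the powers $y^i$, $|i|\le s$. By (4.14), the replacement at $v$ then changes the density of the data by at most $CT^{-2}$ in $L_1$.

If $v$ is a leaf, apply (4.15) with $g'=g_\theta$, taking for $g$ the density obtained by setting $\theta_v=1$. The main part is a combination of the required powers. By (4.13), the remainder has norm at most $2\tau^r\le2T^{-2}$.

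Now let $v$ be an internal node. The kernel $P_j^*(-y,\cdot)$ is the reflection of $P_j^*(y,\cdot)$. We may therefore write the vector of leaf states descending from the $i$th child of $v$ as $\varsigma_i\vartheta_i$. Here $\varsigma_1,\dots,\varsigma_\kappa$ are independent signs with mean $y$, and the $\vartheta_i$ are independent of the signs, with a distribution that does not depend on $y$.

Condition on the $\vartheta_i$, and write $G(\varsigma)=g_\theta^{\otimes n}$. Let $\partial_iG$ be half the difference between the values of $G$ at $\varsigma_i=1$ and $\varsigma_i=-1$. The expectation $E_yG$ is a polynomial in $y$, and

$$
\frac{d^s}{dy^s}E_yG=\sum_{i_1,\dots,i_s\text{ distinct}}E_y\,\partial_{i_1}\cdots\partial_{i_s}G.\tag{4.16}
$$

Fix the signs other than $\varsigma_{i_1},\dots,\varsigma_{i_s}$, and let $g$ correspond to the configuration in which these $s$ signs are all $+1$. Each of the $2^s$ configurations is at most $s$ moves from this one. By (4.13) and the triangle inequality in $L_2(1/g)$, expansion (4.15) applies with $\varrho=s\tau$.

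Every monomial in the main part depends on at most $(p+1)(r-1)<s$ of the signs, so it is annihilated by $\partial_{i_1}\cdots\partial_{i_s}$. Therefore (4.16) has $L_1$ norm at most

$$
2\kappa^s(s\tau)^r=C(\kappa^{p+1}\tau)^r\le C\tau^{r/2}\le CT^{-2}.
$$

Averaging over the $\vartheta_i$ and applying Taylor's theorem on $[-1,1]$ gives the required approximation to $F$.

There are at most $2m\le T$ nodes. Hence the mixtures under $\pi_z$ and $\pi_z^*$ differ by $O(T^{-1})$ in $L_1$.

Finally, apply the same representation at the root of the starred tree. By (4.13) and (4.15), each $\partial_iG$ has $L_1$ norm at most $\tau$. Thus the derivative of $\int g_\theta^{\otimes n}\,d\pi_z^*$ with respect to $z$ has $L_1$ norm at most $\kappa\tau$, which tends to zero. ∎

4.6. *Proof of Theorem 3.2(ii).* We first check that $f_{U\theta}\in\mathcal U$ with $\pi_z$-probability tending to one. All $\theta_k$ are positive, so only nonnegativity of $f_{U\theta}$ is at issue. In case (A) it always holds, by (4.8).

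In case (B), put $Q(u)=\min(|u|^{\alpha-1},|u|^{-4})$. The convolution formula for $f_1$ gives $f_1(u)\ge c|u|^{\alpha-1}$ for $0<|u|\le1$, so $f_{U0}\ge cQ$. For a node $v$ with $\ell$ descendant leaves, let $H_v$ be the inverse Fourier transform of $\psi_0\sum_kb_k$, the sum being over those leaves. The function $\psi_0\sum_kb_k$ has $L_1$ norm $O(\ell T^{-\alpha})$. Its first and fourth derivatives have $L_1$ norm $O(T^{-\alpha})$, because $\sum_kb_k$ is locally constant outside a set of bounded measure. Hence

$$
|H_v(u)|\le CT^{-\alpha}\min(\ell,|u|^{-1},|u|^{-4})\le C(\ell/T)^\alpha Q(u).
$$

Let $\xi_v$ be the conditional mean of a leaf descending from $v$ given the state of $v$, minus its conditional mean given the state of the parent of $v$. Then

$$
H=f_{U\theta}-f_{U0}=(E\theta_1-1)H_{\rm root}+\sum_{v\ne{\rm root}}\xi_vH_v.
$$

Given the higher levels, the $\xi_v$ on one level are independent, centered and bounded by 1. On each level, since $\alpha>\frac12$,

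$$
\sum_vH_v^2\le C(m/\ell)(\ell/T)^{2\alpha}Q^2\le CT^{-\epsilon}Q^2.
$$

The same bound covers the root. Applying Hoeffding's inequality on each of the $d$ other levels gives, for each $u\neq0$,

$$
\pi_z\{|H(u)|>T^{-\epsilon/4}Q(u)\}\le C\exp(-cT^{\epsilon/2}).
$$

The function $H$ is even, and we always have $|H'|\le CT^2$ and $|H(u)|\le CT|u|^{-5}$. The last bound gives $|H|\le CT^{-1}Q$ for $|u|>T^2$. On $(0,2T^2]$ the function $Q$ is decreasing and at least $cT^{-8}$, and we take a union bound over a grid of spacing $T^{-11}$. It follows that $\sup|H|/Q\to0$ in probability. Thus $f_{U\theta}\ge0$ with probability tending to one.

It remains to separate the values of $f_X(0)$. Applying (4.14) with $i=-1$ at the leaves, and with $i=1$ at the higher levels, gives $\int\theta_k^{-1}\,d\pi_z=\mu z$, where

$$
\mu=\int y^{-1}\,d\nu_0\ \prod_{j=1}^{d-1}\int y\,d\nu_j>0
$$

does not depend on $n$. The $\kappa$ subtrees of the root are independent, so $m^{-1}\sum_k\theta_k^{-1}$ has variance $O(\kappa^{-1})=o(1)$.

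By (4.9), there is therefore a $c>0$ such that the values of $f_{X\theta}(0)$ under $\pi_1$ and $\pi_{1-\eta_d}$ lie, with probability tending to one, in two intervals at distance at least $2cmLT^{-\beta}$ from each other.

Given any estimator, test between the two mixtures by choosing the interval nearer to the estimate. By Lemma 4.2, the two error probabilities sum to at least $1-o(1)$. Hence, for some $\theta$ with $f_{X\theta}\in\mathcal F$ and $f_{U\theta}\in\mathcal U$, the estimation error is at least $cmLT^{-\beta}$ with probability at least $\frac12-o(1)$. By (4.12),

$$
R_n(\mathcal U)\ge cT^{2(1-2\epsilon-\beta)}=c\,n^{-2(\beta-1+2\epsilon)/(D-3\epsilon)}.
$$

Since $\epsilon$ may be taken arbitrarily small, the theorem follows. ∎
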